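# Where Bayesian Percentile-Finding Designs End Up, and How to Make Them Converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian designs such as the continual reassessment method (CRM) search a fixed set of treatment levels for the one whose response rate is closest to a target. We determine their long-run behavior with no assumption that the model is correct. For convex models with a log-concave link, including compact models of any dimension and the usual one- and two-parameter models, CRM almost surely ends on at most two adjacent levels. Two-parameter CRM always locks onto one level. It can be almost surely right for only one position of the optimal level, even under correct specification. A small change removes this failure: move one level toward the optimum of a curve *drawn* from the posterior. With two parameters, this design concentrates on the optimal level under every increasing curve without ties, however badly the model fits. Only $O(\log n)$ trials go elsewhere, and the constant is found exactly unless a level sits right on target. One parameter does not suffice. With a saturated model, the design attains the Lai–Robbins bound in expectation.

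## 1 Preface and Introduction

### 1.1 Preface

A Bayesian dose-finding experiment fits a model that is presumably wrong, to data collected wherever that model pointed. Does it at least end up at the right dose?

Oron (2007, Section 4.2) studied this question for CRM. His proofs needed assumptions about the run itself: that allocation proportions converge and, for multi-parameter models, that the neighbors of the dominant level keep being visited. He left open whether these assumptions hold, whether the treatments can cycle forever, and whether a correct multi-parameter model guarantees convergence. We answer these questions for the standard models, and then repair the design.

1. **CRM cannot cycle over three or more levels** (Theorem 1). With one or two parameters, allocation proportions converge (Theorem 2).
2. **Two-parameter CRM locks, and a correct model does not save it.** All curves under which it converges correctly with probability one have the same optimal level (Theorem 3).
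3. **Two parameters and posterior sampling give correct convergence under arbitrary misspecification** (Theorem 4).
4. **A saturated model makes the same design asymptotically optimal** in the expected number of misallocated subjects (Theorem 5).

### 1.2 Some Definitions and Constraints

There are $m\ge2$ levels and a target rate $p\in(0,1)$. A **curve** is a vector $G$ with $0<G_1<\dots<G_m<1$. Its optimal level $u(G)$ minimizes $|G_u-p|$, with ties broken downward. Writing $D_j(G)=G_j+G_{j+1}-2p$, we have
$$u(G)\le j\iff D_j(G)\ge0 .$$
The true curve is $F$, and $u^*=u(F)$. We call $F$ **tie-free** if no $D_j(F)$ is zero.

Trial $n$ takes place at level $x_n$, and its response is 'yes' with probability $F_{x_n}$. The starting level is fixed. After $n$ trials, $n_u$ is the number made at level $u$, and $\hat F_u$ is their response rate. We write $n_{>u}$ and $n_{<u}$ for the numbers above and below $u$.

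**Definition 1.** Let $H:\mathbb R\to(0,1)$ be a $C^2$ distribution function with $(\log H)''<0$ and $(\log(1-H))''<0$. A **convex model** sets $G_u=H(\eta_u)$, where $\eta$ ranges over a convex set $K$ of strictly increasing vectors, of dimension $d\ge1$. The set is of one of three types:

- (a) any compact convex set;
- (b) **location**: $K=\{z+\theta\mathbf 1:\theta\in\mathbb R\}$;
- (c) **location-scale**: $K=\{\alpha\mathbf 1+\beta z:\alpha\in\mathbb R,\ \beta>0\}$.

Here $z$ is fixed and strictly increasing. The prior has a bounded, continuous, positive density on $K$. The posterior after $n$ trials is $\Pi_n$.

Type (b) includes the "power" model of CRM, with $H(t)=\exp(-e^{-t})$. Type (c) includes the two-parameter logistic, probit and Weibull models.

A model **matches $F$ in pairs** if, for each $j$, the point $(H^{-1}(F_j),H^{-1}(F_{j+1}))$ is interior to the projection of $K$ on coordinates $j,j+1$. A location-scale model matches every curve in pairs.

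**Definition 2.** After trial $n$, an allocation rule uses the history to recommend a level $r_n$, possibly at random. No level is skipped:
$$x_{n+1}=x_n+\operatorname{sgn}(r_n-x_n).$$
Let $P_n$ be probability given the history just before $r_n$ is chosen. Let $\bar G_u$ be $H$ at the posterior mean of $\eta_u$.

The rule **follows the posterior** if for all $a,b>0$ there is $\epsilon>0$ such that, whenever the posterior variances of $\eta_j$ and $\eta_{j+1}$ are below $\epsilon$,
$$D_j(\bar G)\ge a\Rightarrow P_n(r_n>j)\le b,\qquad D_j(\bar G)\le-a\Rightarrow P_n(r_n\le j)\le b .$$
It is **decisive** if this also holds with $b=0$.

The usual CRM rules take $r_n$ to be the optimal level of $\bar G$, or of the posterior mean curve. They are decisive. So are the posterior mode and any fixed posterior quantile of $u(G)$. **Posterior sampling** draws $G$ from $\Pi_n$ and sets $r_n=u(G)$; it follows the posterior. All these claims come from Chebyshev's inequality and the uniform continuity of $H$.

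### 1.3 Layout

Section 2 reviews earlier work. Section 3 treats general and decisive rules, and Section 4 treats posterior sampling.

## 2 Existing Designs and Current Knowledge

CRM is due to O'Quigley et al. (1990). Shen and O'Quigley (1996) proved convergence for one-parameter models close to the truth. Cheung and Chappell (2002) conjectured weaker sufficient conditions, which Azriel (2012) established. These results all restrict $F$ relative to a one-parameter model. Iasonos et al. (2016) argued that more parameters are usually counterproductive, one reason being inconsistency of the estimates. Oron et al. (2009) and Clertant and O'Quigley (2017) proved limit theorems for interval and semiparametric designs.

Azriel et al. (2011) showed that no design can settle almost surely on the optimal level under *every* curve. They also gave a nonparametric randomized design that chooses that level with probability tending to one. Theorem 3 uses their change-of-measure idea and identifies how widespread the failure is.

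Posterior sampling goes back to Thompson (1933), and Aziz et al. (2021) brought it to dose finding. They proved optimality for independent priors that ignore the ordering of levels, at a logarithmic cost at every wrong level. They studied the two-parameter logistic version by simulation. We know of no earlier convergence theorem for posterior sampling with that model under misspecification.

In general, misspecified Bayesian learners can cycle forever (Nyarko, 1991). Fudenberg et al. (2021) study which actions can be their limits.

## 3 Theoretical Study: Convergence

### 3.1 Conceptual Prelude

Suppose the fitted response rate at level $v$ is close to $p$. Then the design samples at $v$, and those samples pull the fitted rate toward $F_v$, whatever the model does elsewhere. Eventually the fitted rate can therefore pass through the vicinity of $p$ in one direction only. Each level acts as a one-way gate. This observation replaces any analysis of the $d$-dimensional path of the estimates.

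### 3.2 Preamble

Let $S$ be the set of levels visited infinitely often. It is an interval. Call an infinite history **typical** if $\hat F_u\to F_u$ for all $u\in S$. Almost every run is typical. To see this, draw an i.i.d. **stream** of responses for each level in advance, and apply the strong law.

We often use Lévy's extension of the Borel–Cantelli lemmas (Williams, 1991, §12.15):

> **(L)** For adapted events with conditional probabilities $q_n$, almost surely the following holds. If $\sum q_n<\infty$, finitely many occur. Otherwise, the number occurring by time $n$ is asymptotic to $\sum_{i\le n}q_i$.

Reversing the levels and exchanging 'yes' with 'no' preserves our assumptions, and no proof depends on how ties are broken. "By symmetry" refers to this operation. The letters $c,C$ denote positive constants independent of $n$.

Let $\mathrm{kl}$ be the Bernoulli Kullback–Leibler divergence. Up to a term free of $\eta$, the log-likelihood is the concave function
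$$\ell_n(\eta)=-\sum_u n_u\,\mathrm{kl}(\hat F_u,G_u).$$
Put $\psi(t)=\min(|t|,t^2)$ and $\rho=H'/(H(1-H))>0$. The first lemma holds however unbalanced the counts are.

**Lemma 1.** *There is a compact convex $K_0\subset K$, depending only on $F$ and the model, with the following property. Take a typical history, with $|S|\ge2$ if the model is of type (c). For large $n$, any maximizer $\hat\eta$ of $\ell_n$ over $K_0$ maximizes it over $K$, and*
$$\ell_n(\hat\eta)-\ell_n(\eta)\ge c\sum_u n_u\psi(\eta_u-\hat\eta_u)\qquad(\eta\in K),\tag{1}$$
$$\Pi_n(|\eta_u-\hat\eta_u|\ge t)\le Ce^{-cn_u\psi(t)}\qquad(t>0,\ 1\le u\le m).\tag{2}$$

**Proof.** For type (a), take $K_0=K$.

For type (b), take an interval $[\theta_-,\theta_+]$ with every $G_u<F_u$ at $\theta_-$ and every $G_u>F_u$ at $\theta_+$. The score $\sum_u n_u\rho(\eta_u)(\hat F_u-G_u)$ is eventually positive at $\theta_-$ and negative at $\theta_+$.

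For type (c), first keep only the trials at levels in $S$, and maximize over all $(\alpha,\beta)\in\mathbb R^2$. For large $n$ there is a unique maximizer $\tilde\eta$, and it solves
$$\sum_{u\in S}n_u\rho(\tilde\eta_u)\{\hat F_u-H(\tilde\eta_u)\}(1,z_u)=0 .$$
By the mean value theorem, these are the normal equations of a least-squares line through the points $(z_u,H^{-1}(\hat F_u))$, $u\in S$, with some positive weights $\omega_u$. By Cramer's rule and the Cauchy–Binet formula, that line is an average of the lines through pairs of these points, with weights proportional to $\omega_u\omega_v(z_u-z_v)^2$.

So $\tilde\eta$ approaches the convex hull of the lines through pairs of the points $(z_u,H^{-1}(F_u))$, $1\le u\le m$. All these lines have positive slope. Let $K_0$ be a closed $2\epsilon$-neighborhood of the hull, small enough to lie in $K$. On the circle of radius $\epsilon$ about $\tilde\eta$, the restricted log-likelihood is below its maximum by at least $c\min_{u\in S}n_u\to\infty$. The omitted trials contribute $O(1)$ on $K_0$. By concavity, $\ell_n$ is maximized inside the circle.

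Next, $\log H$ and $\log(1-H)$ lie below their tangents at $\hat\eta_u$ by at least $c\psi(\eta_u-\hat\eta_u)$. This follows from the negative second derivatives within distance one, and from concavity beyond. Summing over trials and using $\nabla\ell_n(\hat\eta)\cdot(\eta-\hat\eta)\le0$ gives (1).

Finally, let $\Delta=\ell_n(\hat\eta)-\ell_n$, and let $\Lambda_n$ be the law on $K$ with density proportional to $e^{-\Delta}$. It exists by (1), since for types (b) and (c) the coordinates in $S$ determine $\eta$. Convexity gives $\Delta((\eta+\hat\eta)/2)\le\Delta(\eta)/2$. A standard change of variables then gives
$$\int_Ke^{-\Delta/2}\le2^d\int_Ke^{-\Delta},\qquad\text{that is,}\qquad\int e^{\Delta/2}\,d\Lambda_n\le2^d .$$
With (1), this proves (2) for $\Lambda_n$. In particular, a fixed compact subset of $K$ has $\Lambda_n$-probability tending to one. The prior density is bounded below there and bounded above everywhere, so $\Pi_n\le C\Lambda_n$. $\Box$

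Write $\hat G=H(\hat\eta)$ for the **fit**. By (2), at levels in $S$ the posterior variances vanish and $\bar G_u-\hat G_u\to0$. So for a rule that follows the posterior, and $j,j+1\in S$,
$$P_n(r_n>j)\to0\quad\text{along any times at which }D_j(\hat G)\ge a>0.\tag{3}$$
For a decisive rule this probability is eventually zero. The mirror statements hold when $D_j(\hat G)\le-a$.

**Lemma 2.** *In the setting of Lemma 1:*

*(i) If $n_u/n\to1$ and some model curve has $G_u=F_u$, then $\hat G_u\to F_u$.*

*(ii) Suppose the model matches $F$ in pairs, $j,j+1\in S$, and the other levels receive $o(\min(n_j,n_{j+1}))$ trials. Then $(\hat G_j,\hat G_{j+1})\to(F_j,F_{j+1})$.*

**Proof.** (i) That curve has $\ell_n=-o(n)$. Hence $n_u\mathrm{kl}(\hat F_u,\hat G_u)=o(n)$.

(ii) For large $n$, a fixed compact subset of $K$ contains a curve through both $\hat F_j$ and $\hat F_{j+1}$. It has $\ell_n=-o(\min(n_j,n_{j+1}))$. The fit does at least as well, so $\mathrm{kl}(\hat F_u,\hat G_u)\to0$ for $u=j,j+1$. $\Box$

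### 3.3 Convergence Proofs for Models of Any Dimension

By compactness, fix $\delta>0$ such that $G_{u+1}-G_u\ge5\delta$ throughout $K_0$. On $K_0$,
$$G_v\ge p-2\delta\Rightarrow D_v(G)\ge\delta,\qquad G_v\le p+2\delta\Rightarrow D_{v-1}(G)\le-\delta.\tag{4}$$

**Lemma 3 (one-way gate).** *Let the rule follow the posterior. Almost surely, if $v-1,v,v+1\in S$, then either $\hat G_v\ge p-\delta$ for all large $n$, or $\hat G_v\le p+\delta$ for all large $n$.*

**Proof.** Suppose neither holds. By symmetry, assume $F_v\ge p$.

One trial changes log-likelihood differences on $K_0$ by at most $C$. Hence $\ell_n(\hat\eta(n))-\ell_n(\hat\eta(n+1))\le C$. By (1), the increments of $\hat G_v$ tend to zero.

Let $Z$ be the infinite set of times with $|\hat G_v-p|\le\delta$, and let $N(n)=|Z\cap[1,n]|$. For large $i\in Z$ and $0\le s<m$, we have $|\hat G_v(i+s)-p|\le2\delta$. By (3) and (4), $P_{i+s}(r_{i+s}\ne v)\to0$ along $i\in Z$.

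Apply (L) for each $s$. All but $o(N(n))$ of the times $i\in Z\cap[1,n]$ have $r_i=\dots=r_{i+m-1}=v$, and therefore $x_{i+m}=v$. Thus $N(n)=O(n_v(n))$, and
$$\#\{i\in Z\cap[1,n]:x_{i+m}\ne v\}=o(n_v(n)).\tag{5}$$

The fit crosses $[p-\delta,p]$ downward infinitely often. So there are arbitrarily late times $\sigma<\tau$ with $[\sigma,\tau)\subset Z$ and
$$g':=\hat G_v(\sigma)\in[p-\delta/4,\,p],\qquad g'':=\hat G_v(\tau)<p-\delta .$$
Split the difference $\ell_\tau(\hat\eta(\sigma))-\ell_\tau(\hat\eta(\tau))$ into three parts.

- The first $\sigma$ trials contribute at least $c\,n_v(\sigma)$, by (1).
- Later trials away from $v$ contribute $o(n_v(\tau))$, by (5).
- By the strong law, later trials at $v$ contribute $\mu\{n_v(\tau)-n_v(\sigma)\}+o(n_v(\tau))$, where
$$\mu=\mathrm{kl}(F_v,g'')-\mathrm{kl}(F_v,g')=\int_{g''}^{g'}\frac{F_v-g}{g(1-g)}\,dg\ge\delta^2 .$$

The sum is at least $\{\min(c,\delta^2)-o(1)\}\,n_v(\tau)>0$. But $\hat\eta(\tau)$ maximizes $\ell_\tau$, a contradiction. $\Box$

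**Theorem 1.** *Take any curve $F$, any convex model, and any rule that follows the posterior. Almost surely:*

*(i) Each $v\in S$ satisfies $n_{>v}=o(n_v)$ or $n_{<v}=o(n_v)$. Consequently, some two adjacent levels together receive a proportion of the trials tending to one.*

*(ii) If the rule is decisive, $S$ consists of one level or two adjacent levels.*

**Proof.** The first claim is trivial at the endpoints of $S$. For an interior $v$, Lemma 3 and symmetry let us assume that $\hat G_v\ge p-\delta$ eventually. Then $P_n(r_n>v)\to0$, by (3) and (4). A decisive rule would have $r_n\le v$ eventually, contradicting $v+1\in S$. This proves (ii).

For (i), let $R_n=\#\{i\le n:x_i\ge v,\ r_i>v\}$. The quantity $(x_i-v)^+$ rises only at these times, and by at most one. It falls by one at every other time with $x_i>v$. Also, each counted time is followed by a trial above $v$. Hence
$$R_{n-1}\le n_{>v}\le2R_n+m.\tag{6}$$
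By (L), $R_n=o(n_v+n_{>v})$, so $n_{>v}=o(n_v)$.

Now let $j$ be the largest $v\in S$ with $n_{<v}=o(n_v)$. Either $j=\max S$, or $n_{>j+1}=o(n_{j+1})$. Both cases give the last assertion of (i). $\Box$

**Theorem 2.** *Let $F$ be tie-free and let the rule follow the posterior. Almost surely:*

*(i) If the model matches $F$ in pairs, there is a random level $U$ with $n_U/n\to1$. If the rule is also decisive, the design **locks**: $x_n=U$ for all large $n$.*

*(ii) In a location model, all the proportions $n_u/n$ converge.*

**Proof.** We first treat the proportions. By Theorem 1, we may assume that $j,j+1\in S$ and that the other levels receive $o(n)$ trials. Put $w_n=n_{>j}/n$.

For $0<w<1$, minimize
$$(1-w)\,\mathrm{kl}(F_j,G_j)+w\,\mathrm{kl}(F_{j+1},G_{j+1})$$
over $K_0$. By strict convexity in $(\eta_j,\eta_{j+1})$, the minimizing pair is unique and continuous in $w$. Let $h(w)$ be its value of $D_j$. Along any subsequence with $w_n\to w$, the function $-\ell_n/n$ converges uniformly on $K_0$ to this objective. So $D_j(\hat G)\to h(w)$ along that subsequence.

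Suppose $h>0$ on $J=[a,b]\subset(0,1)$. The event $x_{i+1}>j$ requires $r_i>j$ or $x_i>j+1$. By (3) and (L), only $o(n)$ times $i\le n$ have both $w_i\in J$ and $x_{i+1}>j$. So if $w_i\in J$ throughout $[\sigma,\tau)$, then
$$w_\tau\le(\sigma/\tau)\,w_\sigma+o(1)\qquad(\tau\to\infty).$$
Thus $w_n$ cannot stay in $J$ forever, and at late times it cannot rise by a fixed amount inside $J$. Since its increments vanish, it has no limit point in $(a,b)$. By symmetry the same holds if $h<0$ on $J$.

The limit points of $w_n$ form an interval, and each is $0$, $1$ or a zero of $h$. In case (i), $K_0$ contains a curve through $F_j$ and $F_{j+1}$. So $h\equiv D_j(F)\ne0$, and $w_n$ tends to $0$ or $1$.

In case (ii), $D_j$ vanishes at just one $\theta$, and the minimizer is interior to $K_0$. A zero $w$ of $h$ therefore satisfies
$$(1-w)\rho(\eta_j)(F_j-G_j)+w\rho(\eta_{j+1})(F_{j+1}-G_{j+1})=0$$
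at that $\theta$. Two zeros would force $G_j=F_j$ and $G_{j+1}=F_{j+1}$, which is a tie. So $w_n$ converges.

Finally, let the rule in (i) be decisive, and suppose $S=\{j,j+1\}$. Lemma 2(ii) gives $D_j(\hat G)\to D_j(F)$. Unless $D_j(F)=0$, the rule eventually abandons one of the two levels, by (3). Hence $|S|=1$. $\Box$

### 3.4 Locking onto the Wrong Level

When nearly all trials are at two levels, the location-scale posterior is comparable to a product measure.

**Lemma 4.** *Take a location-scale model, an integer $M$, and a compact set $\Gamma$ of pairs $0<g<g'<1$. Consider histories with $(\hat F_j,\hat F_{j+1})\in\Gamma$ and at most $M$ trials at other levels. Under $Q$, let $\eta_j$ and $\eta_{j+1}$ be independent, with densities proportional to $\exp\{-n_u\mathrm{kl}(\hat F_u,H(t))\}$.*

*Uniformly over these histories, $\Pi_n\le CQ$, and $\Pi_n\ge cQ$ on any fixed compact subset of $K$. For $u=j,j+1$, the second moment of $\eta_u-H^{-1}(\hat F_u)$ under $Q$ is $O(1/n_u)$. For a fixed nondegenerate interval $I\subset(0,1)$,*
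$$Q(G_u\in I)=\exp\Big\{-n_u\Big[\inf_{g\in I}\mathrm{kl}(\hat F_u,g)+o(1)\Big]\Big\}\qquad(n_u\to\infty).\tag{7}$$

**Proof.** At distance $s$ from its minimum, $t\mapsto\mathrm{kl}(\hat F_u,H(t))$ is at least $c\psi(s)$, and it is at most $Cs^2$ for $s\le1$. The statements about $Q$ follow by Laplace's method. These bounds also show that a fixed compact subset of $K$ has $Q$-probability at least $c$.

The pair $(\eta_j,\eta_{j+1})$ is a linear coordinate system on $K$. So $d\Pi_n/dQ=\phi/\int\phi\,dQ$, where $\phi$ is the prior density times the likelihood of the other trials. This $\phi$ is bounded above, and bounded below on compact subsets of $K$. $\Box$

**Theorem 3.** *Fix a location-scale model, a prior, a starting level and a decisive rule. There is a level $u_0$ such that, under every tie-free curve with $u(F)\ne u_0$, the design locks onto a wrong level with positive probability. This includes curves that belong to the model.*

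**Proof.** Suppose two curves agree at $u$. On the event that $x_n=u$ for all $n>N$, their likelihood ratio is a finite positive product over the first $N$ trials. So there are sets $A_u\subset(0,1)$ such that locking at $u$ has positive probability exactly when $F_u\in A_u$.

We claim that *every* curve has $F_u\in A_u$ for some $u$. Granting this, suppose the design is almost surely right under tie-free curves $F$ and $F'$, with $u:=u(F)<u(F')$. Then $F'_u<p<F_{u+1}$, so
$$(F'_1,\dots,F'_u,F_{u+1},\dots,F_m)$$
is a curve. Each coordinate comes from a wrong level of $F'$ or of $F$, so none lies in its set $A_i$. This contradicts the claim. Hence all tie-free curves under which the design is almost surely right share one optimal level. Since the design locks by Theorem 2, the theorem follows.

For tie-free curves the claim is Theorem 2. Suppose it fails for a curve $F$ with $D_j(F)=0$. By Theorem 1 and the last paragraph of the proof of Theorem 2, $S=\{j,j+1\}$ almost surely. Raise $F_{j+1}$ by a small $a>0$ to get a tie-free curve $F^+$. Under $F^+$ the design locks almost surely, and it can only do so at $j+1$.

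Choose $M$ so that, with positive probability under $F$, at most $M$ trials ever occur outside $\{j,j+1\}$. For any $k$ and $\epsilon$, there is then a finite history that ends in $\{j,j+1\}$ and has

- at most $M$ outside trials;
- $n_j,n_{j+1}\ge k$;
- both response rates within $\epsilon$ of their values under $F$.

It has positive probability under $F$, hence under $F^+$. Continue it under $F^+$. If $k$ is large, then with positive probability the remaining streams keep $\hat F_j$ within $2\epsilon$ of $F_j$, and $\hat F_{j+1}$ within $2\epsilon$ of $[F_{j+1},F_{j+1}+a]$, forever.

Take $\epsilon$ small and then $k$ large. As long as no new outside trial occurs, Lemma 4 makes all posterior variances as small as we please. It also puts $\bar G_j,\bar G_{j+1}$ within $\epsilon$ of the response rates. Since $F_j<p<F_{j+1}$, we get $D_{j-1}(\bar G)\le-c$ and $D_{j+1}(\bar G)\ge c$, where these are defined. By induction the design stays in $\{j,j+1\}$.

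If it locks at $j+1$, then $\hat F_{j+1}\to F_{j+1}+a$. Eventually $D_j(\bar G)\ge a/2$, which forces $r_n\le j$. This contradiction proves the claim. $\Box$

## 4 Up-and-Down by Posterior Sampling

### 4.1 Conceptual Overview

Oron (2007) observed that two degrees of freedom let a model match the truth at its two most visited levels, provided the others become negligible. Theorem 2 shows that CRM never exploits this, because it stops visiting the second level.

Posterior sampling keeps visiting one neighbor, on the side where the optimum could still lie. Theorem 1 then makes the remaining levels negligible, so the misfit there ceases to matter.

### 4.2 Convergence Proof for Misspecified Models

When $F_{u^*}\ne p$, let $u^\circ$ be the neighbor of $u^*$ whose response rate is on the other side of $p$, if there is one. Put
$$\kappa=\mathrm{kl}(F_{u^\circ},\,2p-F_{u^*}).$$

**Lemma 5.** *Let $R_n$ count adapted events with conditional probabilities $q_n$, and let $\lambda>0$. Almost surely, if $q_n\le e^{-\lambda R_{n-1}}$ eventually, then $\limsup R_n/\log n\le1/\lambda$. If $q_n\ge e^{-\lambda R_{n-1}}$ eventually, then $\liminf R_n/\log n\ge1/\lambda$.*

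**Proof.** In the first case, the $q_n$ are summable over the times with $\lambda R_{n-1}\ge(1+\epsilon)\log n$. By (L), only finitely many events occur at those times. In the second case, (L) gives $(n-O(1))e^{-\lambda R_n}\le\sum_{i\le n}q_i\le2R_n+O(1)$. Take logarithms. $\Box$

**Theorem 4.** *Let $F$ be tie-free. Use posterior sampling with a model that matches $F$ in pairs, for example any location-scale model. Almost surely:*

*(i) $n-n_{u^*}=O(\log n)$.*

*(ii) If the model is location-scale and $F_{u^*}\ne p$, then every level other than $u^*$ and $u^\circ$ is visited finitely often. If $u^\circ$ exists, then*
$$\frac{n_{u^\circ}}{\log n}\longrightarrow\frac1\kappa .$$

**Proof.** Let $U$ be the dominant level of Theorem 2.

*Step 1: $U=u^*$.* This is clear if $F_U=p$. By symmetry, assume $F_U<p$, so that $U\le u^*$.

First, $U-1\notin S$. Otherwise Lemmas 1 and 2(i) give $\Pi_n(G_U>p)\le Ce^{-cn}$. A recommendation below $U$ requires a draw with $G_U>p$. By (L) there are finitely many of these, a contradiction. If $U=m$, Step 1 is finished. Otherwise there are two cases.

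*Case A: $S=\{U\}$.* We show that no point in the relative interior of $K$ has both $G_U=F_U$ and $D_U<0$. Suppose one does, and take a small ball around it in $K$ on which $D_U<0$. The part of the ball with $|\eta_U-H^{-1}(\hat F_U)|\le n^{-1/2}$ eventually has prior mass at least $cn^{-1/2}$. On it $\ell_n\ge-C$, while $\ell_n\le0$ everywhere. So $P_n(r_n>U)\ge cn^{-1/2}$. By (L), the design leaves $U$ infinitely often, a contradiction. Since the model matches $F$ in pairs and $F$ is tie-free, we conclude that $D_U(F)>0$.

*Case B: $U+1\in S$.* Since $U$ dominates, Theorem 1(i) at $v=U+1$ gives $n_{>U+1}=o(n_{U+1})$. Lemma 2(ii) then gives
$$(\hat G_U,\hat G_{U+1})\to(F_U,F_{U+1}).\tag{8}$$
If $D_U(F)<0$, then $P_n(r_n\le U)\to0$. By (L), only $o(n)$ trials at $U$ would be followed by another trial at $U$. This contradicts $n_U/n\to1$.

In both cases $D_U(F)>0$, so $U=u^*$.

*Step 2: proof of (i).* By symmetry it suffices to bound $n_{>u^*}$, and we may assume $u^*+1\in S$. We have $\liminf D_{u^*}(\hat G)>0$. This follows from (8) if $F_{u^*}<p$, and from Lemma 2(i) and (4) otherwise. By (2),
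$$P_n(r_n>u^*)\le Ce^{-cn_{u^*+1}}.$$
Theorem 1(i) gives $n_{u^*+1}\sim n_{>u^*}$. Now apply Lemma 5 to the count $R_n$ in (6), with $v=u^*$.

*Step 3: proof of (ii).* By symmetry assume $F_{u^*}<p$. By Step 1, the levels below $u^*$ are visited finitely often. So suppose $u^\circ=u^*+1$ exists.

The model contains a curve with $G_{u^*}=F_{u^*}$ and $D_{u^*}<0$. Hence Case A is impossible, and (8) holds. A move up from $u^\circ$ requires a draw with $G_{u^\circ}<p$. At the $k$-th visit to $u^\circ$, this has probability at most $Ce^{-ck}$, by (2) and (8). By (L), $S=\{u^*,u^\circ\}$.

From some time on, the next trial is therefore at $u^\circ$ with probability $q_n=\Pi_n(D_{u^*}<0)$, and Lemma 4 applies. Put $g=2p-F_{u^*}$. The event $D_{u^*}<0$ is contained in
$$\{G_{u^*}<F_{u^*}-\epsilon\}\cup\{G_{u^\circ}<g+\epsilon\}.$$
The first of these sets has probability at most $Ce^{-cn}$, which is negligible by (i). For small $\epsilon$, the event also contains the compact set
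$$\{|G_{u^*}-F_{u^*}|\le\epsilon,\ \ g-3\epsilon\le G_{u^\circ}\le g-2\epsilon\}.$$
Apply (7) to both bounds and let $\epsilon\to0$. This gives $q_n=\exp\{-(\kappa+o(1))\,n_{u^\circ}\}$. Lemma 5 completes the proof. $\Box$

In particular, the most visited level is a strongly consistent estimator of $u^*$. This does not conflict with Azriel et al. (2011), because in (ii) the design never stops visiting $u^\circ$.

### 4.3 What Small Models Cannot Do

**Proposition 1.** *Use posterior sampling with a location model. If the model curve with $G_u=F_u$ is tie-free and has optimal level $u$, then the design locks at $u$ with positive probability.*

**Proof.** Fix streams obeying the strong law, and consider the history in which $r_n=u$ for all $n$. Along it, $\Pi_n(u(G)=u)$ is positive. By Lemmas 1 and 2(i), it is eventually at least $1-Ce^{-cn}$. The product of these probabilities is positive. $\Box$

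The hypothesis holds when $F_u$ is slightly below $p$, even if $F_{u+1}=p$. So Theorem 4 needs its second parameter. It is also essential that Theorem 4 concerns individual runs rather than expectations.

**Proposition 2.** *Use posterior sampling with a location-scale model, $m\ge3$ and $x_1=1$. There is a tie-free $F$ with $E(n-n_{u^*})\ge n^{1-o(1)}$.*

**Proof.** Take $\max(0,2p-1)<F_1<F_2<F_3=p$, with $F_2$ so close to $p$ that the model curve through $F_1,F_2$ has $D_2>0$. Choose $g<1$ with $F_1+g>2p$. Fix a sufficiently small $\xi>0$, depending only on these choices.

Let $\epsilon>0$. Take $k_0$ large, and then $k_1$ much larger. With positive probability, the running means of the streams behave as follows.

- At level 1, the mean is within $\xi$ of $F_1$ from response $k_0$ on.
- At level 2, it is within $\xi$ of $g$ at response $k_0$, and stays in $[F_2-\xi,g+\xi]$ afterwards. It is within $\xi$ of $F_2$ from response $k_1$ on.

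Condition on such streams. We bound the probability of the following route, using Lemma 4 with $M=0$.

1. Make $k_0$ trials at level 1 and then $k_0$ at level 2. This has probability bounded below.
2. Return to level 1 and stay until $n_1=k$. Since $F_1+g>2p$, each step has probability at least $1-\epsilon$.
3. Move to level 2 and stay until $n_2=k_1$. Curves with $|G_1-F_1|\le2\xi$ and $p\le G_2\le p+\xi$ recommend level 2. So this has probability bounded below uniformly in $k$.

From then until level 3 is reached, the posterior probability of $D_2<0$ is at most $C(e^{-ck}+e^{-cn_2})$, with $c,C$ independent of $\epsilon$. Level 3 is entered only from level 2. The chance of reaching it by time $n$ is thus at most
$$Cne^{-ck}+C\sum_{l\ge k_1}e^{-cl}.$$
For $k=\lceil2c^{-1}\log n\rceil$ and large $n$, this is below $1/2$. So $P(n_{u^*}=0)\ge c_\epsilon(1-\epsilon)^k$, and $\epsilon$ was arbitrary. $\Box$

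### 4.4 Optimality with a Saturated Model

The rare, long detours of Proposition 2 disappear when the prior covers all curves. Let $\mathcal F$ be the set of tie-free curves with $F_{u^*}\ne p$.

**Theorem 5.** *(i) Let the prior have a density on $\{0<G_1<\dots<G_m<1\}$ that is bounded above and away from zero, and use posterior sampling. For every $F\in\mathcal F$, we have $En_u=O(1)$ for $u\notin\{u^*,u^\circ\}$. If $u^\circ$ exists, then*
$$En_{u^\circ}=(1+o(1))\,\frac{\log n}{\kappa}.$$

*(ii) Suppose any design has $E(n-n_{u^*})=o(n^a)$ for all $a>0$ and all $F\in\mathcal F$. Then $\liminf En_{u^\circ}/\log n\ge1/\kappa$ for every $F\in\mathcal F$ for which $u^\circ$ exists.*

**Proof.** By symmetry assume $F_{u^*}<p$.

(ii) This is the argument of Lai and Robbins (1985). Lower $F_{u^\circ}$ to some $g\in(p,2p-F_{u^*})$, obtaining $F'\in\mathcal F$ with optimal level $u^\circ$. The event $A=\{n_{u^*}>n/2\}$ has $P_F(A)\to1$ and $P_{F'}(A)\le n^{-1+o(1)}$. By the chain rule and data processing,
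$$E_Fn_{u^\circ}\cdot\mathrm{kl}(F_{u^\circ},g)\ge\mathrm{kl}(P_F(A),P_{F'}(A))\ge(1-o(1))\log n .$$
Let $g\uparrow2p-F_{u^*}$.

(i) By (ii), only upper bounds are needed. Choose $\epsilon$ so small that the intervals $I_u=[F_u-\epsilon,F_u+\epsilon]$ are disjoint subsets of $(0,1)\setminus\{p\}$, and every curve in $\prod_uI_u$ has optimal level $u^*$.

*Step 1: an inverse moment.* This step adapts an idea of Agrawal and Goyal (2012). Let $\bar Y_{u,k}$ be the mean of the first $k$ responses in stream $u$. Let $B_{u,k}$ be the Beta posterior they produce from a uniform prior. The standard bounds on binomial probabilities show that its density at $g$ lies between
$$e^{-k\,\mathrm{kl}(\bar Y_{u,k},g)}\qquad\text{and}\qquad(k+1)e^{-k\,\mathrm{kl}(\bar Y_{u,k},g)}.\tag{9}$$
Put $W_u=\sup_{k\ge0}1/B_{u,k}(I_u)$ and $W=\prod_uW_u$.

If $|\bar Y_{u,k}-F_u|\le\epsilon/2$, then (9) gives $B_{u,k}(I_u)\ge c$. If $\bar Y_{u,k}=y>F_u+\epsilon/2$, then
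$$B_{u,k}(I_u)\ge\tfrac\epsilon4\,e^{-k\,\mathrm{kl}(y,F_u+\epsilon/4)}\ge\tfrac\epsilon4\,e^{-(1-2\gamma)k\,\mathrm{kl}(y,F_u)}.$$
Here $\gamma>0$ can be chosen independently of $y$, by compactness. Downward deviations are treated in the same way. Since $P(\bar Y_{u,k}=y)\le e^{-k\,\mathrm{kl}(y,F_u)}$, Pinsker's inequality gives
$$EW_u^{1+\gamma}\le C+C\sum_k(k+1)e^{-\gamma k\epsilon^2/2}<\infty .$$
The streams are independent, so $EW^{1+\gamma}<\infty$.

Let $T$ be the first index from which every $\bar Y_{u,k}$ stays within $\epsilon/2$ of $F_u$. It has exponential tails. By Hölder's inequality, $V=W(1+T+\log W)$ has finite mean.

*Step 2: posterior bounds.* Condition on the streams, and write $E'$ for the conditional expectation. The bounds on the prior density give, at all times,
$$\Pi_n(u(G)=u^*)\ge c/W,\qquad\Pi_n\le CW\bigotimes_uB_{u,n_u}.\tag{10}$$
Hence $\Pi_n(G_u\notin I_u)\le a_{n_u}$, where $a_k=1$ for $k<T$ and $a_k=\min(1,CWe^{-ck})$ otherwise. Note that $\sum_ka_k\le CV/W$.

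*Step 3: distant levels.* Let $J=\{u^*,u^\circ\}$, or $J=\{m\}$ if $u^*=m$. The distance from $x_n$ to $J$ grows only by a move down from a level $u$ with $F_u<p$, or up from one with $F_u>p$. Either move needs a draw with $G_u\notin I_u$. So the expected total number of increases is at most $m\sum_ka_k$.

Outside $J$, each step reduces the distance with probability at least $c/W$. The total number $N$ of trials outside $J$ therefore satisfies
$$(c/W)\,E'N\le m+m\sum_ka_k .$$
Thus $E'N\le CV$.

*Step 4: the neighbor.* Fix $0<\lambda<\mathrm{kl}(F_{u^\circ}-\epsilon/2,\ 2p-F_{u^*}+\epsilon)$. Set aside the first $T+\lceil\lambda^{-1}\log n\rceil$ trials at $u^\circ$. Any later trial $i+1\le n$ at that level needs one of three events.

- $x_i\notin J$. These times number at most $CV$ in expectation.
- The draw has $G_{u^\circ}<2p-F_{u^*}+\epsilon$. By (9) and (10), this has probability at most $CW/n$ each time, for a total of at most $CW$.
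- $x_i\in J$ and the draw has $G_{u^*}\notin I_{u^*}$. From $J$, the next trial is at $u^*$ with probability at least $c/W$. So the expected time spent in $J$ while $n_{u^*}=k$ is at most $CW$. The total is at most $CW\sum_ka_k\le CV$.

Hence $En_{u^\circ}\le\lambda^{-1}\log n+O(1)$. Let $\epsilon\to0$ and $\lambda\to\kappa$. $\Box$

## 5 Conclusions and Future Directions

The value of extra parameters depends on the allocation rule. Under a decisive rule, the second parameter makes locking certain, even when the model is true. Under posterior sampling, one parameter can fail, two give correct convergence in almost every run, and a saturated model gives the least possible expected number of misallocations to first order.

These conclusions are asymptotic and do not rank designs at the sample sizes of Phase I trials. They concern the closest-response criterion, with one-level moves and one subject per trial.

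Two questions remain open. The first is the exact logarithmic constant when $F_{u^*}=p$. The second is whether Theorem 1 holds for every convex $K$, including models whose fit may become flat at the target.

## Glossary

- $D_j(G)$: $G_j+G_{j+1}-2p$. Its sign tells on which side of the pair $j,j+1$ the optimum lies.
- $\hat G,\ \bar G$: the maximum-likelihood curve, and the curve at the posterior mean of $\eta$.
- $K,\ K_0$: the model, and a compact part of it that eventually contains the fit.
- $r_n,\ x_n$: the recommended and the administered level.
- $S,\ U$: the levels visited infinitely often, and the dominant level.
- $u^*,\ u^\circ$: the optimal level, and its neighbor across the target.
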